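# Concave Penalized Regression beyond the Cone of the Lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** Concave penalties weaken the condition that sparse regression imposes on the design, and we determine by how much. Feng and Zhang proved that sorted concave penalization attains the rate $\sigma^2\{s+s_1\log(p/s)\}/n$ when $s$ coefficients are nonzero and $s_1$ of them are weak. They assume a restricted eigenvalue condition on a cone containing $\{\|u_{S^c}\|_1\le\sqrt m\,\|u\|_2\}$ with $m>s$. We attain this rate in polynomial time for $m>k$, where $k=\max_B\|\beta^*_B\|_1^2/\|\beta^*_B\|_2^2$. The index $k$ has the order of the largest number of coefficients of comparable size, and $k<s$ unless all nonzero coefficients have the same size. Our estimator needs neither the sparsity nor the restricted eigenvalue, and it allows approximate sparsity. We also show that the statistical threshold is $m=k/2$ and that symmetric convex penalties fail below $m=s$. Under a hardness hypothesis for sparse PCA with a negative spike, $m=k$ is the exact threshold for polynomial-time methods.

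## 1 Introduction

This paper has two aims. One is to prove the oracle error bounds of concave penalized least squares estimation (PLSE) for designs on which the Lasso fails. The other is to find how far the design condition can be relaxed.

We work in the linear model
$$y=X\beta^*+\varepsilon,\tag{1.1}$$
where $X=(x_1,\dots,x_p)\in\mathbb R^{n\times p}$ is fixed, $p\ge2$ and $\|x_j\|_2^2\le n$. The noise is centered Gaussian with covariance at most $\sigma^2I$, and $\sigma>0$ is known. Write $S^*=\operatorname{supp}(\beta^*)$ and $s=|S^*|$.

Under restricted eigenvalue (RE) conditions [4], the Lasso and the Slope attain the minimax rate $\sigma^2s\log(p/s)/n$ [3, 23]. Their bias persists for strong signals [2]. Concave penalties such as the minimax concave penalty (MCP) remove this bias [25, 26]. Feng and Zhang [10, Theorem 6 and Corollary 3] combined concavity with sorted penalty levels. Under an RE condition alone, they obtained prediction and squared estimation errors of order
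$$\sigma^2\{s+s_1\log(p/s)\}/n,\tag{1.2}$$
where $s_1$ counts the weak coefficients. The concavity of their penalty has to be set below the restricted eigenvalue. Adaptive thresholding algorithms were later shown to attain oracle rates under restricted isometry conditions [18, 27], with sharp constants for nearly orthogonal designs in [18].

In these results the design condition is governed by $s$, whatever the sizes of the coefficients. In particular, the cone used in [10] contains
$$\mathscr C(S;m)=\{u:\|u_{S^c}\|_1\le\sqrt m\,\|u\|_2\}\tag{1.3}$$
with $S=S^*$ and some $m>s$.

There is earlier evidence that unequal coefficients are easier to recover. Reweighted $\ell_1$ minimization improves on basis pursuit in experiments [7]. Wang and Yin [24] designed iterative support detection for decaying signals, but left a recovery guarantee open. Khajehnejad et al. [14] proved a strict gain for two-step reweighting with independent Gaussian designs. Davenport and Wakin [8] relaxed the restricted isometry condition of orthogonal matching pursuit for strongly decaying signals. In another direction, Pan and Zhang [19] relaxed sparse eigenvalue conditions for global and nearly global concave PLSE. To our knowledge, the cone that (1.2) actually requires has not been determined.

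We show that it is governed by the *crowding index*
$$k(b)=\max_{B\subseteq\{1,\dots,p\}}\frac{\|b_B\|_1^2}{\|b_B\|_2^2}\qquad(0/0=0),\tag{1.4}$$
the largest numerical sparsity [16] of a subvector. With $k=k(\beta^*)$, the worst case over designs satisfying an RE condition on $\mathscr C(S^*;m)$ is as follows. Strict inequalities are meant up to an arbitrarily small fixed relative margin.

| Cone parameter | Conclusion |
|---|---|
| $m<k/2$ | $\beta^*$ need not be identifiable (Theorem 2). |
| $k/2\le m<k$ | Exhaustive search attains (1.2) (Theorem 2). Under a hardness hypothesis, polynomial-time methods do not (Theorem 4). |
| $k<m<s$ | A polynomial-time method attains (1.2) (Theorem 1). Symmetric convex penalties fail (Theorem 3). |
| $m>s$ | This is the range of [10], and Theorem 1 also covers it. |

Theorem 1 adds to [10] in the last range as well. The restricted eigenvalue need not be known, and weak coefficients enter only through their $\ell_1$ norm. The distance to the oracle least squares estimator (LSE) decays exponentially with the signal strength. On the other hand, our constants are large, including the one that separates weak from strong coefficients. Only the constant in the cone condition is sharp.

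Section 2 defines the estimator, and Section 3 gives its error bounds. Section 4 treats the sharpness of the cone. All proofs are in the Appendix.

**Notation.** We write $\|v\|_n=\|v\|_2/\sqrt n$, $\sigma_n=\sigma/\sqrt n$ and $x_+=\max(x,0)$. A margin $\delta\in(0,1/2]$ is fixed throughout, and
$$\eta=\delta/20,\qquad q=1-10\eta,\qquad A=2/\eta^2,\qquad C_0=36A .$$
The positive constants $c,C,C_1,C_2,C_3$, and those hidden in $\lesssim$, depend only on $\delta$.

## 2 Penalty functions and the estimator

We first connect the MCP with the crowding index. We then choose the concavity and the penalty level from the data.

### 2.1 The MCP and the crowding index

The MCP with level $\lambda$ and concavity $\lambda/t$ has derivative $\lambda(1-x/t)_+$ at $x>0$ [25]. Its local linear approximation [28] at $b'$ minimizes
$$Q(b;w)=\tfrac12\|y-Xb\|_n^2+\lambda\sum_jw_j|b_j|\tag{2.1}$$
with weights $w_j=w_j(b',t)=(1-|b'_j|/t)_+$. Define
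$$D(b,t)=\sum_j|b_j|(1-|b_j|/t)_+,\qquad M(b,t)=\sum_{j:\,|b_j|\le t}|b_j| .$$

**Proposition 1.** *Let $b\ne0$ and $k=k(b)$.*

*(i) $\max_{t>0}D(b,t)/t=k/4$, and $M(b,t)\le kt$ for all $t>0$.*

*(ii) If $k_0=\max_{x>0}\#\{j:x\le|b_j|<2x\}$, then $k_0/2\le k\le8k_0$.*

*(iii) There are $t>0$ and a nonempty set $B$ with $\delta t/8\le|b_j|\le t$ on $B$, $|B|\le4k/\delta$ and $\|b_B\|_1\ge(1-\delta/4)\sqrt k\,\|b_B\|_2$.*

By the Cauchy–Schwarz inequality $k(\beta^*)\le s$, with equality only if all nonzero magnitudes coincide. For magnitudes $a,2a,\dots,sa$ the index is about $3s/4$. For geometric magnitudes with a fixed ratio other than one, it is bounded. The identity in (i) is what allows the MCP to reach the exact threshold.

### 2.2 Continuation in the concavity

We index penalty levels by a target squared error $\sigma_n^2r$. For $r>0$ let
$$\lambda_r=\frac{\sigma_n}{\eta}\sqrt{8\log\{2\vee(p/r)\}},\qquad \rho_r=\frac{\sigma_n^2r}{\lambda_r}.\tag{2.2}$$
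We use the levels $\mathcal R=\{2^i/p:i=0,1,\dots\}$. At each level we start from the Lasso and gradually increase the concavity, as in [17]. An observable test decides when to stop.

> **Algorithm 1: weights at level $r$.** Put $\lambda=\lambda_r$ and $\rho=\rho_r$.
>
> *Initialization.* Set $w=\mathbf 1$ and let $b$ minimize $Q(\cdot;w)$. If $\|b\|_1\le C_1\rho$, return $w$. Otherwise set $t=C_2\|b\|_1$.
>
> *Iteration.* While $t\ge\lambda$, perform the following two steps $J(t)=1+\lceil\log_2(2+pt/\rho)\rceil$ times, and then replace $t$ by $qt$.
>
> 1. Set $b'=b$ and $w=w(b',t)$, and let $b$ minimize $Q(\cdot;w)$.
> 2. If $\sum_jw_j|b_j|\le C_1\rho$ and $\|b-b'\|_2^2\le C_1\rho t$, return $w$.
>
> If $t$ falls below $\lambda$, report failure.

### 2.3 Choice of the penalty level

If Algorithm 1 returns $w$ at level $r$, put
$$K_r=\{b:Q(b;w)\le\min Q(\cdot;w)+C_3\sigma_n^2r\},$$
with $\lambda=\lambda_r$ in $Q$. If it fails, put $K_r=\emptyset$. Following the intersection rule of Goldenshluger and Nemirovski [11], define
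$$\hat r=\min\Big\{r\in\mathcal R:\bigcap_{r'\in\mathcal R,\,r'\ge r}K_{r'}\ne\emptyset\Big\},\qquad \hat\beta\in\bigcap_{r'\in\mathcal R,\,r'\ge\hat r}K_{r'}.\tag{2.3}$$
This rule takes the place of the sorted levels of [10]. The constants $C_1,C_2,C_3$ are fixed in the proof of Proposition 3. Thus $\hat\beta$ depends only on $(X,y,\sigma,\delta)$.

Every Lasso solution has $\|b\|_1\le\|y\|_n^2/(2\lambda)$. For $r\ge p\vee(\|y\|_2^2/\sigma^2)$, Algorithm 1 therefore returns $\mathbf 1$, and the sets $K_r$ are nonempty and increasing. With $L=\log(p+\|y\|_2/\sigma)$, the estimator requires $O(L^3)$ weighted Lasso problems and $O(L)$ convex feasibility problems. Solving these with error $\sigma_n^2r$ in $Q$ changes only constants in the proofs.

## 3 Properties of the estimator

### 3.1 The restricted eigenvalue condition

Define
$$\phi(S;m)=\inf\{\|Xu\|_n^2/\|u\|_2^2:\ 0\ne u\in\mathscr C(S;m)\},\tag{3.1}$$
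with $\inf\emptyset=\infty$. This quantity is nonincreasing in $S$ and in $m$. It is at most 1 if $m\ge1$ or $S\ne\emptyset$.

The cone of [10] contains $\{\|u_{S^c}\|_{\#,s}\le\xi\sqrt s\|u\|_2\}$, where $\|\cdot\|_{\#,s}\le\|\cdot\|_1$ is a sorted norm. Their restricted eigenvalue hence satisfies $\mathrm{RE}_\#^2\le\phi(S^*;\xi^2s)$. Their Theorem 6 has $\xi>1$, whereas we need only $\xi^2>k(\beta^*)/s$.

### 3.2 Error bounds

Given a set $S$ of strong coefficients, we compare $\hat\beta$ with
$$\beta^o_S=\beta^*_S+(X_S^TX_S)^{-1}X_S^T\varepsilon,\qquad\beta^o_{S^c}=\beta^*_{S^c}.\tag{3.2}$$
For $S=S^*$ this is the oracle LSE $\hat\beta^o$.

**Theorem 1.** *Let $\beta^*\in\mathbb R^p$ be arbitrary. Suppose that $S\subseteq\{1,\dots,p\}$, $m\in[1,2p]$, $0<\phi\le\phi(S;m)$ and $r\in\mathcal R$ satisfy*
$$k(\beta^*_S)\le(1-\delta)m,\qquad \min_{j\in S}|\beta_j^*|\ge C_0\lambda_r/\phi,\qquad\|\beta^*_{S^c}\|_1\le\rho_r.\tag{3.3}$$
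*Then, with probability at least $1-6\min(1/p,e^{-r/2})$,*
$$\|X(\hat\beta-\beta^o)\|_n^2+\lambda_r\|(\hat\beta-\beta^o)_{S^c}\|_1\lesssim\frac{\sigma^2r}{n},\qquad
\|\hat\beta-\beta^o\|_2^2\lesssim\frac{\sigma^2r}{n\phi}+\frac{\rho_r^2}{m}.\tag{3.4}$$

The design condition involves only the strong coefficients. None of $S,m,\phi,r$ is used by the estimator, so they may be chosen to optimize the bound.

**Corollary 1.** *Let $s\ge1$, and suppose $\phi(S^*;m)\ge\phi>0$ for some $m\ge k(\beta^*)/(1-\delta)$. Put $S_1=\{j\in S^*:|\beta_j^*|<C_0\lambda_s/\phi\}$ and $s_1=|S_1|$.*

*(i) For $x>0$, with probability at least $1-6/p-e^{-x}$,*
$$\begin{aligned}
&\|X(\hat\beta-\beta^*)\|_n^2+\phi\|\hat\beta-\beta^*\|_2^2+\phi\|\hat\beta-\beta^*\|_1^2/s\\
&\qquad\lesssim\frac{\sigma^2(s+x)}n+\lambda_s\|\beta^*_{S_1}\|_1
\ \lesssim\ \frac{\sigma^2}{n}\Big\{s+x+\frac{s_1\log(2p/s)}{\phi}\Big\}.
\end{aligned}\tag{3.5}$$

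*(ii) If $a=\min_{j\in S^*}|\beta^*_j|\ge C_0\lambda_p/\phi$, then with probability at least $1-6/p$,*
$$\|X(\hat\beta-\hat\beta^o)\|_n^2\lesssim\frac{\sigma^2}{n}\Big\{p\,e^{-cn\phi^2a^2/\sigma^2}+\frac1p\Big\}.$$
*If moreover $a\ge C_0\lambda_{1/p}/\phi$ and $p\ge C$, then $\{j:|\hat\beta_j|>\sigma_n\}=S^*$ on the same event.*

Part (i) gives (1.2) on the narrower cone, with the same dependence on the restricted eigenvalue as in [10]. Part (ii) passes from the signal level $\sigma_n\sqrt{\log(p/s)}/\phi$ to exact selection at level $\sigma_n\sqrt{\log p}/\phi$ without any change of tuning.

### 3.3 Random designs

A narrower cone can reduce the sample size by more than a constant factor.

**Proposition 2.** *Let the rows of $X$ be independent $N(0,\Sigma)$, with $\Sigma_{jj}\le1$ and $\Sigma\succeq\phi_0I$, $\phi_0>0$. Let $|S|=s$ and $1\le m\le p$. If*
$$(1-\delta)\sqrt{n-1}\ge\sqrt s+\sqrt{2m}+\sqrt{2m\log(2p/m)/\phi_0},$$
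*then $\phi(S;m)\ge\delta^2\phi_0/8$ with probability at least $1-e^{-\delta^2(n-1)/8}$.*

After rescaling by a constant to normalize the columns, Corollary 1 thus applies once $n\ge C\{s+k\log(2p/k)/\phi_0\}$. For example, let $\Sigma=I$ and $p=s^2$, and let the nonzero magnitudes be $as^{j/s}$, $1\le j\le s$. Then $k=O(s/\log s)$, so $n\asymp s$ suffices. An RE condition with $m>s$ implies noiseless $\ell_1$ recovery, and therefore needs a sample size of order $s\log s$ here [9].

### 3.4 Analytic error bounds

The probabilistic part of the proof of Theorem 1 reduces it to the following deterministic setting. Fix a level, and write $\lambda=\lambda_r$ and $\rho=\rho_r$. Let $1\le m\le2p$ and $0<\phi\le\phi(T;m)$. Suppose the set $T$ and the vector $\beta^o$ satisfy
$$(y-X\beta^o)^TXu/n\le\tfrac14\|Xu\|_n^2+9\lambda\rho+\eta\lambda\|u_{T^c}\|_1\quad\text{for all }u,\tag{3.6}$$
$$\|\beta^o_{T^c}\|_1\le2\rho,\qquad\min_{j\in T}|\beta^o_j|>4A\lambda/\phi,\qquad k(\beta^o_T)\le(1-15\eta)m.\tag{3.7}$$
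These conditions are assumed throughout this subsection. Put
$$t_*=A\max(\lambda/\phi,\rho/m),\qquad\Delta(t)=D(\beta^o_T,t)+13\rho .$$
We write $h=b-\beta^o$ and $h'=b'-\beta^o$. A pair $(b',t)$ is *admissible* if $t\ge t_*$ and $\|h'\|_2\le t\sqrt m/2$.

**Lemma 1.** *If $(b',t)$ is admissible and $b$ minimizes $Q(\cdot;w(b',t))$, then*
$$\|h\|_2\le qt\sqrt m/2,\qquad\|h\|_2\le\tfrac12\|h'\|_2+2\sqrt{t\Delta(t)}.$$

The constant in the threshold can be seen in the noiseless limit. There the proof of Lemma 1 reads
$$\sqrt m\,\|h\|_2\le kt/4+\|h'\|_2\|h\|_2/t .$$
An error of at most $t\sqrt m/2$ is followed by an error of at most $(k/m)\,t\sqrt m/2$. So $t$ can be decreased geometrically when $m>k$.

The scale $t_*$ at which to stop is unknown, and the next two lemmas justify the test in Algorithm 1. For $w\in[0,1]^p$ define
$$\omega_0(w)=\|(\mathbf 1-w)_{T^c}\|_2,\qquad U(w)=\sum_jw_j|\beta_j^o|+\frac{2\lambda\,\omega_0(w)^2}{\phi},\qquad F(h)=\frac{\|Xh\|_n^2}{8\lambda}+\frac{\|h_{T^c}\|_1}4 .$$

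**Lemma 2.** *If $\omega_0(w)\le\frac35\sqrt m$, then for every $b$,*
$$\{Q(b;w)-Q(\beta^o;w)\}/\lambda\ge F(h)-U(w)-11\rho .$$

**Lemma 3.** *Let $b$ minimize $Q(\cdot;w)$, and let $\bar\rho\ge\max(\rho,\sum_jw_j|b_j|)$. Suppose that either $w=\mathbf 1$, or $w=w(b',t)$ with $(b',t)$ admissible and $\|b-b'\|_2^2\le\bar\rho t$. Then $\omega_0(w)\le\frac35\sqrt m$ and $U(w)\lesssim\bar\rho$.*

**Proposition 3.** *For suitable $C_1,C_2,C_3$ depending only on $\delta$, Algorithm 1 does not fail, $\beta^o\in K_r$, and $F(b-\beta^o)\lesssim\rho$ for all $b\in K_r$.*

## 4 Sharpness of the cone

We consider in turn arbitrary estimators, convex PLSE and polynomial-time estimators. In the lower bounds the magnitudes of the coefficients are prescribed, and the noise is $N(0,\sigma^2I)$.

### 4.1 The statistical threshold

**Theorem 2.** *(i) Let $m,\phi>0$ and*
$$\Theta=\{b:\|b\|_0\le s,\ k(b)\le2m,\ \phi(\operatorname{supp}b;m)\ge\phi\}.$$
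*Suppose $\beta^*\in\Theta$ has exactly $s\ge1$ nonzero entries. Let $\tilde\beta$ be a least squares estimator over $\Theta$, and let $s_1$ be as in Corollary 1. With probability at least $1-e^{-x}$,*
$$\|X(\tilde\beta-\beta^*)\|_n^2+\phi\|\tilde\beta-\beta^*\|_2^2\lesssim\sigma^2\{s+x+s_1\log(p/s)\}/n .$$

*(ii) Let $\beta^*\neq0$, $2s\le p\le n$ and $m\le(1-\delta)k(\beta^*)/2$. There are a design and a rearrangement $\beta'\ne\beta^*$ of $\beta^*$ such that $X\beta'=X\beta^*$, $\phi(S^*;m)\ge c$ and $\phi(\operatorname{supp}\beta';m)\ge c$.*

Below $k/2$, therefore, neither signal strength nor knowledge of the magnitudes makes $\beta^*$ identifiable.

### 4.2 Convex penalties

Call a penalty symmetric if it is invariant under permutations and sign changes of the coordinates.

**Theorem 3.** *Let $\beta^*\ne0$, $a=\min_{j\in S^*}|\beta_j^*|$, $(1+\lceil2/\delta\rceil)s\le p\le n$ and $m\le(1-\delta)s$. There is a design with $\phi(S^*;m)\ge c$ that has the following property. For every $y$ and every symmetric convex penalty, if the penalized least squares problem has a solution, then it has one with $\|b-\beta^*\|_\infty\ge a/8$.*

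This covers the Lasso and the Slope with any data-dependent tuning. The lower bound grows with the signal. When $k(\beta^*)\le(1-\delta)m$, the bound (3.5) for $\hat\beta$ holds on the same design.

### 4.3 The computational threshold

Split $d^2$ coordinates into $d$ blocks of size $d$. Let $\chi\in\{0,1\}^{d^2}$ have a single 1 in each block, placed uniformly and independently. Given $\chi$, let $Z$ have $N=\lceil d^{3/2}\rceil$ independent rows with law $N(0,I-\theta\chi\chi^T/d)$, where $\theta=1-d^{-\gamma}$.

**Hypothesis H.** *For every fixed $\gamma>0$, no randomized polynomial-time algorithm with polynomial-length advice recovers $\chi$ from $Z$ with probability at least $1/2$ for infinitely many $d$.*

This is a nonnegative, partite version of the conjectured hardness of negatively spiked sparse PCA with $N\ll d^2$ samples; see [1, 5]. Signed versions were used for lower bounds in sparse regression in [6, 13]. We do not derive H from those versions, but it has the same low-degree support. By [1, Section 5.2], the squared norm of the degree-$2\nu$ projection of the likelihood ratio against pure noise is
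$$\sum_{i=0}^{\nu}\binom{N/2+i-1}{i}\theta^{2i}\,\mathbb E(V/d)^{2i},\qquad V\sim\mathrm{Bin}(d,1/d).$$
Since $\mathbb EV^{2i}\le(2i)^{2i}$, the $i$-th term is at most $(4eN\nu/d^2)^i$ for $\nu\le N/2$. The sum thus tends to 1 when $\nu=o(\sqrt d)$.

**Theorem 4.** *Assume Hypothesis H, and fix $K\ge1$. Take any sequence of lists of positive magnitudes, with crowding indices $k\to\infty$ and lengths $s\le k^K$. There are $n,p$ polynomial in $k$ and $\sigma>0$ for which no polynomial-time estimator satisfies*
$$\mathbb P\{\|\hat\beta-\beta^*\|_2\le p^K\sigma\}\ge2/3$$
*for all $\beta^*$ with these nonzero magnitudes and all designs with $\phi(S^*;(1-\delta)k)\ge c$.*

If $(1-\delta)k$ is replaced by $k/(1-\delta)$, Corollary 1 gives an error of order at most $\sigma\sqrt{s\log(2p/s)/n}$. Under H, the cone condition of Theorem 1 therefore cannot be improved by any constant factor, even if the error bound is relaxed by a polynomial factor.

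## A Appendix

We begin with the deterministic statements: Proposition 1, Lemmas 1–3 and Proposition 3. After a lemma on the noise, we prove Theorem 1, Corollary 1, Proposition 2 and Theorems 2–4. Note that $\eta\le1/40$, $q\ge3/4$ and $A\ge3200$.

**Proof of Proposition 1.** (i) We have
$$D(b,t)/t=\max_B\{\|b_B\|_1/t-\|b_B\|_2^2/t^2\}.\tag{A.1}$$
For $b_B\neq0$ the expression in braces is largest at $t=2\|b_B\|_2^2/\|b_B\|_1$, where it equals $\|b_B\|_1^2/(4\|b_B\|_2^2)$. This proves the identity. Also $M(b,t)\le2D(b,2t)\le kt$.

(ii) Summing over dyadic intervals below $t$ gives $D(b,t)\le2k_0t$, so $k\le8k_0$. If $B$ consists of $k_0$ entries with magnitudes in $[x,2x)$, then $\|b_B\|_1^2/\|b_B\|_2^2\ge\|b_B\|_1/(2x)\ge k_0/2$.

(iii) Let $B_0$ attain (1.4), and put $t=2\|b_{B_0}\|_2^2/\|b_{B_0}\|_1$. Then $\|b_{B_0}\|_1=kt/2$. The set $B_0$ attains (A.1) at this $t$, so it has no entry of magnitude above $t$. Remove the entries of magnitude below $\delta t/8$. By (i), this removes at most the fraction $\delta/4$ of the $\ell_1$ norm. The remaining set has at most $(kt/2)/(\delta t/8)=4k/\delta$ elements. $\square$

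We record two consequences of (3.6) and (3.7). Expanding the square in $Q$ and using (3.6), we get for all $b$ and $w$
$$\frac{Q(b;w)-Q(\beta^o;w)}{\lambda}\ge\frac{\|Xh\|_n^2}{4\lambda}-9\rho-\eta\|h_{T^c}\|_1+\sum_jw_j(|b_j|-|\beta^o_j|).\tag{A.2}$$
Next, for $\bar\rho\ge\rho$ and $\bar t=A\max(\lambda/\phi,\bar\rho/m)$,
$$M(\beta^o,4\bar t)\le2\rho+4A\bar\rho.\tag{A.3}$$
Indeed, if $\bar t=A\lambda/\phi$, only $T^c$ contributes. Otherwise $T$ contributes at most $4m\bar t=4A\bar\rho$, by Proposition 1(i).

**Proof of Lemma 1.** Let $w=w(b',t)$. Let $w^*$ equal $w(\beta^o,t)$ on $T$ and 1 on $T^c$, and put $\omega=\|w-w^*\|_2$. The weights are $(1/t)$-Lipschitz in $b'$, and $\sum_{j\notin T}\min(1,|\beta_j^o|/t)^2\le2\rho/t$. Since $\rho/t\le m/A$,
$$\omega_0(w)\le\omega\le\|h'\|_2/t+\sqrt{2\rho/t}\le(\tfrac12+\eta)\sqrt m.\tag{A.4}$$
Using $|\beta_j^o|-|b_j|\le2|\beta_j^o|-|h_j|$ on $T^c$, we obtain
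$$\sum_jw_j(|\beta^o_j|-|b_j|)\le\sum_jw^*_j(|\beta^o_j|-|b_j|)+\omega\|h\|_2\le D(\beta^o_T,t)+4\rho-\|h_{T^c}\|_1+\omega\|h\|_2 .$$
The left side of (A.2) is nonpositive. Hence, with $\Delta=\Delta(t)$,
$$\frac{\|Xh\|_n^2}{4\lambda}+(1-\eta)\|h_{T^c}\|_1\le\Delta+\omega\|h\|_2.\tag{A.5}$$
Proposition 1(i) and $13/A\le\eta/4$ give $\Delta\le(1-14\eta)mt/4$. In particular $\sqrt{t\Delta}\le t\sqrt m/2$.

Suppose $h\notin\mathscr C(T;m)$. Then (A.4) and (A.5) yield
$$\|h\|_2\le\frac{2\Delta}{(1-4\eta)\sqrt m}.$$
This is at most $2\sqrt{t\Delta}$. It is also at most $qt\sqrt m/2$, because $1-14\eta\le(1-10\eta)(1-4\eta)$.

Suppose $h\in\mathscr C(T;m)$. Then $\|Xh\|_n^2/\lambda\ge A\|h\|_2^2/t$. Solving the resulting quadratic inequality in (A.5), and using $t\omega\le\|h'\|_2+\sqrt{t\Delta}$, gives
$$\|h\|_2\le4t\omega/A+2\sqrt{t\Delta/A}\le\tfrac14\big(\|h'\|_2+\sqrt{t\Delta}\big)\le t\sqrt m/4 .$$
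Both claims follow in this case too. $\square$

**Proof of Lemma 2.** Write $\omega_0=\omega_0(w)$. Since $|h_j|\le w_j|b_j|+|\beta^o_j|+(1-w_j)|h_j|$,
$$\|h_{T^c}\|_1\le\sum_jw_j|b_j|+2\rho+\omega_0\|h\|_2.\tag{A.6}$$
If $h\notin\mathscr C(T;m)$, then $\omega_0\|h\|_2\le\frac35\|h_{T^c}\|_1$. Otherwise
$$\omega_0\|h\|_2\le\frac{\omega_0\|Xh\|_n}{\sqrt\phi}\le\frac{\|Xh\|_n^2}{8\lambda}+\frac{2\lambda\omega_0^2}{\phi}.$$
Insert the resulting lower bound for $\sum_jw_j|b_j|$ into (A.2), and use $1-\eta-\frac35\ge\frac14$. $\square$

**Proof of Lemma 3.** If $w=\mathbf 1$, then $\omega_0=0$, and the terms involving $t$ below are to be omitted. Otherwise (A.4) gives $\omega_0\le\frac35\sqrt m$. With $\|h'\|_2\le\|h\|_2+\sqrt{\bar\rho t}$, it also gives $\omega_0^2\le2\|h\|_2^2/t^2+12\bar\rho/t$. As $\lambda/\phi\le t/A$,
$$2\lambda\omega_0^2/\phi\le\|h\|_2^2/t+\bar\rho .$$

Let $\bar t$ be as in (A.3). If $|\beta_j^o|>\max(2|b_j|,\bar t)$, then $|h_j|\ge|\beta_j^o|/2$, and so $|\beta_j^o|\le4h_j^2/\bar t$. Therefore
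$$\sum_jw_j|\beta_j^o|\le2\bar\rho+M(\beta^o,\bar t)+4\|h\|_2^2/\bar t .$$
By (A.3),
$$U(w)\le C\bar\rho+4\|h\|_2^2/\bar t+\|h\|_2^2/t.\tag{A.7}$$

If $h\notin\mathscr C(T;m)$, then (A.6) gives $\sqrt m\|h\|_2\le8\bar\rho$. Hence $\|h\|_2^2/\bar t\le64\bar\rho/A$. By Lemma 1, also $\|h\|_2^2/t\le\sqrt m\|h\|_2/2\le4\bar\rho$. The claim follows from (A.7).

If $h\in\mathscr C(T;m)$, the last two terms of (A.7) sum to at most $5\|Xh\|_n^2/(A\lambda)\le F(h)/2$. Lemma 2 gives $F(h)\le U(w)+11\rho$, and again $U(w)\lesssim\bar\rho$. $\square$

**Proof of Proposition 3.** We first show that Algorithm 1 returns weights to which Lemma 3 applies with $\bar\rho=C_1\rho$. Take $C_1\ge12$. There is nothing to prove if the algorithm returns at initialization, so suppose the Lasso solution has $\|b\|_1>C_1\rho$.

*The starting point.* If $T$ were empty, then $\|\beta^o\|_1\le2\rho$, and (A.2) would give $\|b\|_1\le12\rho$. So $T\ne\emptyset$, and (3.7) gives $A\lambda/\phi\le\|\beta^o\|_1$. Lemma 3 with $w=\mathbf 1$ and $\bar\rho=\|b\|_1$ yields $\|\beta^o\|_1\lesssim\|b\|_1$. Since $m\ge1$, both $t_*$ and $2\|b-\beta^o\|_2/\sqrt m$ are at most $C_2\|b\|_1$, for a constant $C_2$ that does not depend on $C_1$. The first pair $(b',t)$ is thus admissible. By Lemma 1, all later pairs are admissible as long as $t\ge t_*$.

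*Termination.* Let $t$ be the last value of the geometric sequence that is at least $t_*$. Then $\lambda\le t\le2t_*$, and $\Delta(t)\lesssim\rho$ by (A.3). Suppose the algorithm reaches the last inner step at this $t$. Iterating the second bound of Lemma 1 and using $m\le2p$, we get
$$\|h'\|_2\le\frac{t\sqrt m/2}{2+pt/\rho}+4\sqrt{t\Delta(t)}\lesssim\sqrt{\rho t},\qquad\|h\|_2\lesssim\sqrt{\rho t}.$$
So $\|b-b'\|_2^2\lesssim\rho t$. Moreover $\omega\lesssim\sqrt{\rho/t}$ by (A.4), and $\|h_{T^c}\|_1\lesssim\rho$ by (A.5).

If $w_j>0$ and $|\beta^o_j|>2t$, then $|h'_j|\ge|\beta_j^o|/2$. Consequently
$$\sum_jw_j|\beta_j^o|\le M(\beta^o,2t)+2\|h'\|_2^2/t\lesssim\rho .$$
Now (A.2) gives $\sum_jw_j|b_j|\lesssim\rho$. None of these constants involves $C_1$ or $C_2$. For $C_1$ large enough, the algorithm therefore returns at this step or at an earlier admissible one.

*The set $K_r$.* By Lemmas 2 and 3, the returned weights satisfy
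$$Q(b;w)-Q(\beta^o;w)\ge\lambda F(b-\beta^o)-C_3\lambda\rho\quad\text{for all }b,$$
with a constant that we take as $C_3$. Since $\lambda\rho=\sigma_n^2r$ and $F\ge0$, this shows $\beta^o\in K_r$. Any $b\in K_r$ has $Q(b;w)\le Q(\beta^o;w)+C_3\lambda\rho$, and hence $F(b-\beta^o)\le2C_3\rho$. $\square$

The next lemma controls the noise without any condition on the design. It combines Šidák's inequality with Gaussian concentration, a device familiar from discrepancy theory [21].

**Lemma 4.** *Let $g$ be a standard Gaussian vector, and let $v_1,\dots,v_p$ have norm at most 1. Let $\tau\ge\sqrt{2\log2}$ and $\mu=pe^{-\tau^2/2}$. Denote by $d_\tau$ the distance from $g$ to $\{z:\max_j|v_j^Tz|\le\tau\}$. Then, for $x>0$,*
$$\mathbb P(d_\tau>0)\le\mu,\qquad\mathbb Ed_\tau\le2\sqrt\mu,\qquad\mathbb P(d_\tau>2\sqrt\mu+x)\le e^{-x^2/2}.$$

**Proof of Lemma 4.** We have $\mathbb P(|v_j^Tg|>\tau)\le e^{-\tau^2/2}\le1/2$. The union bound gives the first claim. Šidák's inequality [22] gives
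$$\mathbb P(d_\tau=0)\ge\prod_j\mathbb P(|v_j^Tg|\le\tau)\ge e^{-2\mu}.$$
As $d_\tau$ is 1-Lipschitz in $g$, Gaussian concentration gives $\mathbb P\{\pm(d_\tau-\mathbb Ed_\tau)\ge x\}\le e^{-x^2/2}$. The lower tail at $x=\mathbb Ed_\tau$ yields $(\mathbb Ed_\tau)^2\le4\mu$. The upper tail yields the last claim. $\square$

**Proof of Theorem 1.** Conditions (3.3) persist when $r$ increases. We verify (3.6) and (3.7) at each level $r'\ge r$, writing $\lambda=\lambda_{r'}$ and $\rho=\rho_{r'}$.

Write $\varepsilon=\sigma\Gamma g$ with $g$ standard Gaussian and $\|\Gamma\|_{\rm op}\le1$. Let $H=(X_S^TX_S)^{-1}X_S^T$ and $P=X_SH$, with $P=0$ if $S=\emptyset$. The RE condition gives $\|H\|_{\rm op}\le(n\phi)^{-1/2}$. Apply Lemma 4 with $\tau=\eta\lambda/\sigma_n$ and
$$v_j=\Gamma^T(I-P)x_j/\sqrt n\quad(j\notin S),\qquad v_j=\sqrt{n\phi}\,\Gamma^TH^Te_j\quad(j\in S).$$
Here $\mu\le\min(r',r'^4/p^3)$. So $d_\tau\le3\sqrt{r'}$ except with probability at most $\min(e^{-r'/2},r'^4/p^3)$.

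We sum these probabilities over the levels $r'\ge r$. Splitting at $r'=\sqrt p$ and using $e^{-x/2}\le3/x^2$ bounds the sum by $6/p$. For $r\ge1$ the sum is also at most $2e^{-r/2}$. With the stated probability we thus have, at every such level, a decomposition $\varepsilon=\varepsilon'+\varepsilon''$ with
$$\|X_{S^c}^T(I-P)\varepsilon'/n\|_\infty\le\eta\lambda,\qquad\|H\varepsilon'\|_\infty\le\eta\lambda/\sqrt\phi,\qquad\|\varepsilon''\|_n^2\le9\lambda\rho.\tag{A.8}$$

Since $y-X\beta^o=(I-P)\varepsilon$,
$$(y-X\beta^o)^TXu/n\le\eta\lambda\|u_{S^c}\|_1+3\sqrt{\lambda\rho}\,\|Xu\|_n .$$
This implies (3.6) for every $T\subseteq S$.

Put $\zeta=H\varepsilon$ and $T=\{j\in S:|\zeta_j|\le\eta|\beta^*_j|\}$. Then $\phi(T;m)\ge\phi$. On $T$ the ratio $|\beta_j^o|/|\beta_j^*|$ lies in $[1-\eta,1+\eta]$. Hence $|\beta_j^o|>4A\lambda/\phi$ on $T$, and
$$k(\beta_T^o)\le\Big(\frac{1+\eta}{1-\eta}\Big)^2(1-\delta)m\le(1+5\eta)(1-20\eta)m\le(1-15\eta)m .$$
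For $j\in S\setminus T$, (A.8) and $\phi\le1$ give $|(H\varepsilon')_j|\le|\zeta_j|/2$. Thus
$$|\beta_j^o|\le\frac{2|\zeta_j|}{\eta}\le\frac{2\zeta_j^2}{\eta^2|\beta^*_j|}\le\frac{8\phi\,(H\varepsilon'')_j^2}{\eta^2C_0\lambda}.$$
As $\|H\varepsilon''\|_2^2\le9\lambda\rho/\phi$ and $\eta^2C_0=72$, these terms sum to at most $\rho$. Together with $\|\beta^*_{S^c}\|_1\le\rho$, this proves (3.7).

By Proposition 3, $\beta^o\in K_{r'}$ for all levels $r'\ge r$. Therefore $\hat r\le r$ and $\hat\beta\in K_r$. The first bound in (3.4) is now given by Proposition 3, because $S^c\subseteq T^c$. The second follows from $\|h\|_2^2\le\max(\|Xh\|_n^2/\phi,\|h_{S^c}\|_1^2/m)$. $\square$

**Proof of Corollary 1.** By monotonicity we may take $m=k(\beta^*)/(1-\delta)$, which lies in $[1,2s]$.

(i) Let $S(r)=\{j:|\beta_j^*|\ge C_0\lambda_r/\phi\}$, and let $r$ be the smallest level with $\|\beta^*_{S(r)^c}\|_1\le\rho_r$. Every level above $s+\lambda_s\|\beta^*_{S_1}\|_1/\sigma_n^2$ has this property, so
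$$\sigma_n^2r\le2\sigma_n^2s+2\lambda_s\|\beta^*_{S_1}\|_1 .$$
If $r>1/p$, minimality and Proposition 1(i) give $\rho_{r/2}\le mC_0\lambda_{r/2}/\phi$. Since $\lambda_{r/2}\le\sqrt2\lambda_r$, we get $\rho_r\lesssim m\lambda_r/\phi$. This also holds for $r=1/p$, where $\rho_r\le\lambda_r$. Consequently
$$\rho_r^2/(2s)\le\rho_r^2/m\lesssim\sigma_n^2r/\phi .$$
Apply Theorem 1 with $S=S(r)\subseteq S^*$. The bound $\mathbb P(\chi^2_\nu>2\nu+3x)\le e^{-x}$ of [15] gives
$$\phi\|\beta^o-\beta^*\|_2^2\le\|X(\beta^o-\beta^*)\|_n^2\le\sigma_n^2(2s+3x)$$
with probability at least $1-e^{-x}$. The triangle inequality and $\|u\|_1\le\sqrt s\|u\|_2+\|u_{S^c}\|_1$ now yield (3.5).

(ii) Apply Theorem 1 with $S=S^*$ and the smallest level $r$ such that $C_0\lambda_r/\phi\le a$. By (2.2), $r\le\max\{1/p,\,2pe^{-c\phi^2a^2/\sigma_n^2}\}$ with $c=\eta^2/(8C_0^2)$.

If $r=1/p$, then (3.4) gives $\|\hat\beta_{S^c}\|_1\lesssim\sigma_n/p$ and $\|\hat\beta-\hat\beta^o\|_2\lesssim\sigma_n/\sqrt{p\phi}$. By (A.8), $|\hat\beta^o_j|\ge(C_0-4)\lambda_r/\phi\ge2\sigma_n/\phi$ on $S$. The selection claim follows for large $p$. $\square$

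**Proof of Proposition 2.** Write $X=G\Sigma^{1/2}$ with $G$ standard Gaussian. Let $\mathcal V$ be the set of unit vectors $\Sigma^{1/2}u$ with $u\in\mathscr C(S;m)$. Such $u$ satisfy $\|u_{S^c}\|_1\le\sqrt{m/\phi_0}$.

Let $P$ project onto the span of the columns of $\Sigma^{1/2}$ indexed by $S$. Apply Lemma 4 with $v_j=(I-P)\Sigma^{1/2}e_j$ and $\tau^2=2\log(2p/m)$. This gives
$$\mathbb E\sup_{v\in\mathcal V}g^Tv\le\mathbb E\|Pg\|_2+\mathbb Ed_\tau+\tau\sqrt{m/\phi_0}\le(1-\delta)\sqrt{n-1}.$$
Gordon's inequality [12] states that
$$\inf_{v\in\mathcal V}\|Gv\|_2\ge\sqrt{n-1}-\mathbb E\sup_{v\in\mathcal V}g^Tv-x$$
with probability at least $1-e^{-x^2/2}$. Take $x=\delta\sqrt{n-1}/2$. $\square$

The next two proofs use a common construction. Let $n\ge p$, let $v$ be a unit vector, and choose $X$ with $X^TX/n=I-vv^T$. Let $G\subseteq S^c$ and $\ell=\|v_G\|_1$, so that $\ell\le\sqrt{|G|}$. A unit vector $u\in\mathscr C(S;m)$ has distance $\kappa=\|Xu\|_n$ from the line $\mathbb Rv$. Hence $\sqrt m\ge\|u_G\|_1\ge(1-\kappa)\ell-\kappa\sqrt{|G|}$, and
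$$\sqrt{\phi(S;m)}\ge\frac{\ell-\sqrt m}{2\sqrt{|G|}}.\tag{A.9}$$

**Proof of Theorem 2.** (i) Let $S=S^*$, $S'=\operatorname{supp}\tilde\beta$ and $h=\tilde\beta-\beta^*$. If $h\notin\mathscr C(S;m)$, then
$$\sqrt m\,\|h\|_2<\|\tilde\beta_{S'\setminus S}\|_1\le\sqrt{2m}\,\|h_{S'\setminus S}\|_2 ,$$
so $S'\setminus S$ carries more than half of $\|h\|_2^2$. If $h\notin\mathscr C(S';m)$, the same holds for $S\setminus S'$. These cannot both occur. Thus $h$ lies in one of the two cones, and $\phi\|h\|_2^2\le\|Xh\|_n^2$.

Let $f=|S'\setminus S|$. Least squares optimality gives $\|Xh\|_n\le2\|P'\varepsilon\|_n$, where $P'$ projects onto the span of the columns in $S\cup S'$. For each $f\le s$ there are at most $\exp\{s+f\log(p/s)\}$ choices of $S'\setminus S$. The chi-square bound above and a union bound give, with probability at least $1-e^{-x}$,
$$\|Xh\|_n^2\le4\sigma_n^2\{10s+3x+3f\log(p/s)\}.$$
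Since $|S'|\le|S|$ and $\phi\le1$,
$$f\le|S\setminus S'|\le s_1+\frac{\phi^2\|h\|_2^2}{(C_0\lambda_s)^2}\le s_1+\frac{\|Xh\|_n^2}{(C_0\lambda_s)^2}.$$
The claim follows because $12\sigma_n^2\log(p/s)\le(C_0\lambda_s)^2/2$.

(ii) Let $k=k(\beta^*)$, and take $B$ from Proposition 1(iii). Obtain $\beta'$ by moving the entries in $B$ to a set $G$ disjoint from $S^*$. Let $v$ be proportional to $\beta^*-\beta'$, so that $X\beta'=X\beta^*$. We have
$$\|v_G\|_1=\|v_B\|_1\ge(1-\delta/4)\sqrt{k/2},\qquad\sqrt m\le(1-\delta/2)\sqrt{k/2},\qquad|G|=|B|\le4k/\delta .$$
Apply (A.9) to the pairs $(S^*,G)$ and $(\operatorname{supp}\beta',B)$. $\square$

**Proof of Theorem 3.** By sign invariance we may assume $\beta^*\ge0$. Let $R=\lceil2/\delta\rceil\ge4$. Assign to each $j\in S^*$ its own $R$ coordinates outside $S^*$, and let $G$ be their union. Let $f$ equal $-1$ on $S^*$, $1/R$ on $G$ and 0 elsewhere, and take $v=f/\|f\|_2$. Then $\ell^2=s/(1+1/R)\ge(1-\delta/2)s$ and $|G|=Rs$. So (A.9) gives $\phi(S^*;m)\ge c$.

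Suppose a solution $b$ has $\|b-\beta^*\|_\infty<a/8$. The vector $b+af/2$ has the same fit. It arises from $b$ by successive transfers of $a/(2R)$ from a coordinate exceeding $3a/8$ to a coordinate below $a/8$. Each transfer produces a convex combination of the current vector and a transposition of it, and so does not increase the penalty. Hence $b+af/2$ is also a solution. Its $\ell_\infty$ distance from $\beta^*$ exceeds $3a/8$. $\square$

**Proof of Theorem 4.** Put $\epsilon=\delta/8$ and $m=(1-\delta)k$. Apply Proposition 1(iii) to the list, and rescale so that $t=1$. The list splits into a vector $a\in[\epsilon,1]^d$ and a remainder $a'\in\mathbb R^{s-d}$, with
$$\ell:=\|a\|_1/\|a\|_2\ge(1-\delta/4)\sqrt k,\qquad k/2\le\ell^2\le d\le4k/\delta .$$

Let $Z$ be as in Hypothesis H. Let $\Lambda$ be diagonal, with entries $\epsilon/a_i\in[\epsilon,1]$ on block $i$. Put $p=d^2+s-d$ and $n=N+1+s-d$, and define
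$$X(u,u')=\sqrt{n/3}\,\big(Z\Lambda u/\sqrt N,\ \mathbf 1^Tu,\ u'\big),\qquad\beta^*=(\bar\beta,a'),\qquad\bar\beta=\epsilon\Lambda^{-1}\chi .$$
Then $\beta^*$ has the prescribed magnitudes. With probability tending to one, all columns of $Z$ have squared norm at most $2N$, so that $\|x_j\|_2^2\le n$.

*The RE condition.* Let $\Sigma=I-\theta\chi\chi^T/d$. By [20, Theorem 1], with probability tending to one,
$$\|Zv\|_2/\sqrt N\ge\tfrac14\|\Sigma^{1/2}v\|_2-9\sqrt{\log(d^2)/N}\,\|v\|_1\quad\text{for all }v.\tag{A.10}$$
Note that $\|\Sigma^{1/2}v\|_2$ is at least the distance from $v$ to $\mathbb R\chi$.

Let $(u,u')$ be a unit vector in $\mathscr C(S^*;m)$, and put $\kappa=\sqrt3\|X(u,u')\|_n$. Each of $\|Z\Lambda u\|_2/\sqrt N$, $|\mathbf 1^Tu|$ and $\|u'\|_2$ is at most $\kappa$. Also $\|\Lambda u\|_1\le\sqrt d+\sqrt m\le3\sqrt d$. Since $d\log d=o(N)$, applying (A.10) to $\Lambda u$ gives
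$$u=\alpha\bar\beta+f,\qquad\|f\|_2\le4\kappa/\epsilon+o(1),$$
for some real $\alpha$, where the $o(1)$ is uniform in $(u,u')$.

Put $\kappa'=\kappa+\|f\|_2$ and $I_0=\operatorname{supp}\chi$. Then $|\alpha|\,\|a\|_2\ge1-\kappa'$, and
$$\sqrt m\ge\|u_{I_0^c}\|_1\ge|\mathbf 1^Tu_{I_0}|-\kappa\ge(1-\kappa')\ell-\sqrt d\,\|f\|_2-\kappa\ge\ell-2\sqrt d\,\kappa' .$$
Hence $\kappa'\ge\delta^{3/2}/16$. For large $d$ this bounds $\kappa$ below by a constant depending only on $\delta$, so $\phi(S^*;m)\ge c$.

*The reduction.* Put $\sigma=\epsilon/(3p^K)$. Given $Z$, draw $g\sim N(0,I_n)$ and form
$$y=\sqrt{n/3}\,(0,\|a\|_1,a')+\sigma g .$$
Neither $X$ nor $y$ requires knowledge of $\chi$. The mean of $y$ differs from $X\beta^*$ by a vector of norm
$$\epsilon\sqrt{n/(3N)}\,\|Z\chi\|_2=O_P\big(\sqrt{n\,d^{1-\gamma}}\big).$$
As $n$ and $p$ are polynomial in $d$, this is $o_P(\sigma)$ for a large fixed $\gamma$. Given $(Z,\chi)$, the law of $y$ is then within $o_P(1)$ of $N(X\beta^*,\sigma^2I)$ in total variation.

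An estimator as in the theorem would therefore have $\|\hat\beta-\beta^*\|_2\le\epsilon/3$ with probability at least $2/3-o(1)$. Thresholding its first $d^2$ coordinates at $\epsilon/2$ would recover $\chi$. With the list of magnitudes as advice, this contradicts Hypothesis H. $\square$
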